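# The existence of perfect codes in Cartesian products of Cayley graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every finite family of Cayley graphs of elementary abelian $2$-groups, a Cartesian product with sufficiently many copies of each member has a $1$-perfect code if and only if the size of a $1$-ball divides the number of vertices. The same holds after the Shrikhande graph is added to the family, for families over $\mathbb F_3$, and for the powers of any distance-regular Cayley graph of an elementary abelian group. For an arbitrary Cayley graph of an elementary abelian group, we give a finite criterion for some power to have a $1$-perfect code. The criterion is the same for linear and unrestricted codes.

## I. Introduction

A Cayley graph of an abelian group describes an alphabet together with a list of errors that can affect a symbol. A $1$-perfect code in a Cartesian product of such graphs corrects one of these errors in one position and attains the ball-packing bound. The Hamming and Lee metrics, mixed alphabets, and the Doob graphs (products of Shrikhande graphs and copies of $K_4$) are of this form. Krotov [1] proved that for Doob graphs the divisibility condition coming from ball packing is sufficient for a $1$-perfect code to exist.

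We show that this sufficiency is a general phenomenon. Fix Cayley graphs $\Gamma_1,\dots,\Gamma_r$ of elementary abelian $2$-groups, of degrees $d_1,\dots,d_r$. If all $n_i$ are large, then $\Gamma_1^{n_1}\square\cdots\square\Gamma_r^{n_r}$ has a $1$-perfect code exactly when $1+\sum n_id_i$ is a power of $2$. No assumption is made on the connection sets. For an odd prime $p$, the same is true under a uniformity condition, which holds automatically if $p=3$ or if the family is a single distance-regular graph (Theorem 1).

The result extends to a class of graphs over $\mathbb Z_4$ that includes the Shrikhande graph, where the codes in general cannot be additive (Theorem 2). Without uniformity, divisibility is not sufficient, and we determine exactly which Cayley graphs over $\mathbb F_p$ have a power with a $1$-perfect code (Theorem 3).

Since the work of Biggs [2], perfect codes in graphs have mostly been studied one family at a time. Their parameters are known in the Hamming graphs over prime-power alphabets [3], [4]. For other alphabets, radii $1$ and $2$ are open; see [5] for recent progress. Nonexistence in the Johnson graphs is proved in the recent preprint [6]. Chihara [7] excluded the Grassmann graphs, the forms graphs, and the dual polar graphs other than $B_D(q)$ and $C_D(q)$ with $D=2^m-1$. The first perfect codes in Doob graphs were found in [8], the additive case was settled in [9], [10], and the unrestricted case in [1].

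Perfect codes in Cartesian powers of a general graph were introduced by Kratochvíl [11], who found them in the squares of self-complementary graphs [12]; see also [13]. For products of complete graphs, additive perfect codes correspond to partitions of groups [14], and for powers of cycles they are treated in [15]. Recent results on abelian Cayley graphs can be found in [16].

Our method descends from Wilson's work on difference families and designs [17], [18]. The closest applications of cyclotomy to perfect codes that we know concern bursts of limited-magnitude errors [19], [20]. We do not settle the classical open cases mentioned above; see Remark 3.

## II. Definitions

All groups are finite and abelian, and $p$ is a prime. A *connection set* in a group $G$ is a nonempty set $S\subseteq G\setminus\{0\}$ with $S=-S$. In the graph $\mathrm{Cay}(G,S)$, two elements of $G$ are adjacent if their difference lies in $S$. We write $\square$ for the Cartesian product and $\Gamma^n$ for the Cartesian power. A *$1$-perfect code* is a set of vertices that meets every ball of radius $1$ exactly once.

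If $G$ is a vector space over $\mathbb F_p$, we call $\mathrm{Cay}(G,S)$ an *$\mathbb F_p$-graph*. For a subgroup $Z$ of $\mathbb F_p^\times$, the graph and the set $S$ are *$Z$-uniform* if
$$\{t\in\mathbb F_p^\times: ts\in S\}=Z\qquad\text{for every } s\in S.$$
Every $\mathbb F_2$-graph is $\{1\}$-uniform, and every $\mathbb F_3$-graph is $\{\pm1\}$-uniform.

We call $\mathrm{Cay}(G,S)$ a *$\mathbb Z_4$-graph* if $4G=0$, $S\cap2G=\emptyset$, and elements of $S$ that are congruent modulo $2G$ are equal or opposite. All $\mathbb F_2$-graphs are $\mathbb Z_4$-graphs, and so is the Shrikhande graph
$$\mathrm{Sh}=\mathrm{Cay}\big(\mathbb Z_4^2,\{\pm(1,0),\pm(0,1),\pm(1,1)\}\big).$$

A graph $\Gamma$ *covers* a graph $\Delta$ if some map between their vertex sets takes the neighborhood of every vertex bijectively onto the neighborhood of its image. Covering is transitive, preserves the degree, and is compatible with Cartesian products. The preimage of a $1$-perfect code under a covering is $1$-perfect.

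A *copy* of a connection set $S\subseteq G$ in a group $T$ is a set $\varphi(S)$, where $\varphi:G\to T$ is a homomorphism injective on $S\cup\{0\}$. Given graphs $\Gamma_i=\mathrm{Cay}(G_i,S_i)$, a partition of a subset of $T$ has *type* $(n_1,\dots,n_r)$ if it consists of $n_i$ copies of $S_i$ for each $i$.

## III. Construction

We reduce the problem to partitioning the nonzero vectors of a space into copies of the connection sets. First we find one set that can be partitioned into copies of any single $S_i$. Copies of this set fill the whole space outside a subspace of bounded dimension, and each of them can be assigned to whichever $S_i$ we choose. It remains to solve one instance in each of finitely many residue classes, which we do by cyclotomy. Over $\mathbb Z_4$ we follow the idea of [1], [8] and exchange groups of factors for factors over a field.

### A. Partitions into copies of connection sets

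The first lemma is the usual check-matrix construction; compare [14].

**Lemma 1.** *If $X\subseteq T\setminus\{0\}$ has a partition of type $(n_1,\dots,n_r)$, then $\Gamma_1^{n_1}\square\cdots\square\Gamma_r^{n_r}$ covers $\mathrm{Cay}(T,X)$. If $X=T\setminus\{0\}$, then this product has a $1$-perfect code that is a subgroup.*

*Proof.* Let $\varphi_j$ be the homomorphisms defining the parts. The homomorphism $(x_j)_j\mapsto\sum_j\varphi_j(x_j)$ maps the connection set of the product bijectively onto $X$, so it is a covering. If $X=T\setminus\{0\}$, its kernel is the preimage of a $1$-perfect code in a complete graph. ∎

We use a standard consequence of Weil's bound [21, Theorem 5.41 and Exercise 5.66]. Let $F$ be a finite field, let $H\le F^\times$ have index $D$, and let $a_1,\dots,a_g\in F$ be distinct. Then the number of $x\in F$ such that each $x+a_j$ lies in a prescribed coset of $H$ is
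$$|F|/D^g+O\big(g\sqrt{|F|}\big).\tag{1}$$

**Lemma 2.** *Fix $D\ge1$ and pairwise nonproportional nonzero vectors $s_1,\dots,s_g$ of an $\mathbb F_p$-space $V$. Let $F$ be a sufficiently large finite field of characteristic $p$, and let $C_1,\dots,C_g$ be cosets of a subgroup of index $D$ in $F^\times$. Then some linear map $\varphi:V\to F$ satisfies $\varphi(s_j)\in C_j$ for all $j$.*

*Proof.* Choose linear maps $\alpha,\beta:V\to F$ such that $\beta(s_j)\ne0$ for all $j$ and $\alpha(s_j)\beta(s_l)\ne\alpha(s_l)\beta(s_j)$ for $j\ne l$. These conditions say that a nonzero polynomial of degree at most $g^2$, in the values of $\alpha$ and $\beta$ on a basis, does not vanish. So they can be met if $|F|>g^2$.

The elements $a_j=\alpha(s_j)/\beta(s_j)$ are distinct, and $\varphi=\alpha+x\beta$ satisfies $\varphi(s_j)=\beta(s_j)(x+a_j)$. A suitable $x$ exists by (1). ∎

We apply Lemma 2 with
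$$D=p^a-1,\qquad F=\mathbb F_{p^{a\nu}},\qquad u=\frac{p^{a\nu}-1}{p^a-1},\qquad \nu\equiv1\pmod{p-1},\tag{2}$$
and with $H\le F^\times$ of order $u$. Since $u\equiv\nu\equiv1\pmod{p-1}$, we have $H\cap\mathbb F_p^\times=\{1\}$. Thus $\mathbb F_p^\times$ embeds in the group $F^\times/H$ of order $D$.

**Lemma 3.** *For $b=1,\dots,c$, let $S_b\subseteq V_b$ be $Z$-uniform, repetitions being allowed, and let $\psi_b:V_b\to W$ be linear. Suppose that every vector of $W$ equals $\psi_b(s)$ for exactly $D=p^a-1$ pairs $(b,s)$ with $s\in S_b$. Then, for all sufficiently large $\nu$ as in (2), the set $F^\times\times W$ can be partitioned into $u$ copies of each of $S_1,\dots,S_c$.*

*Proof.* The group $Z$ acts freely by scalar multiplication on
$$\Omega=\{(b,s):s\in S_b\}\qquad\text{and}\qquad\Omega'=(F^\times/H)\times W.$$
Both sets map equivariantly to $W$, with all fibers of size $D$. Hence there is an equivariant bijection $\Omega\to\Omega'$ of the form $(b,s)\mapsto(C(b,s),\psi_b(s))$. Indeed, the two fibers over $0$ are free $Z$-sets of equal size. For each nonzero $Z$-orbit in $W$, we match the fibers over one representative arbitrarily and extend by the action.

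By uniformity, representatives of the $Z$-orbits in $S_b$ are pairwise nonproportional. Lemma 2 gives a linear map $\varphi_b:V_b\to F$ with $\varphi_b(s)\in C(b,s)$ for these representatives, and hence for all $s\in S_b$. Therefore
$$(\eta,b,s)\mapsto\big(\eta\varphi_b(s),\psi_b(s)\big)$$
is a bijection from $H\times\Omega$ to $F^\times\times W$. For fixed $\eta$ and $b$, its image is a copy of $S_b$. ∎

The number $D$ in Lemma 3 is coprime to $p$, while $|S|$ need not be. The next lemma deals with this.

**Lemma 4.** *Let $S\subseteq V$ be $Z$-uniform, with $|S|=p^eh$ and $p\nmid h$. Let $W$ be a field of characteristic $p$ with $|W|\ge|V|$. For every sufficiently large multiple $D$ of $h$, there is a list of linear maps $\psi_b:V\to W$ such that every element of $W$ occurs exactly $D$ times among the values $\psi_b(s)$, $s\in S$.*

*Proof.* Put $z=|Z|$. Let $\alpha:V\to W$ be linear and injective. Let $\alpha':V\to W$ be linear, with kernel spanned by one element of $S$.

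- The list $(v\alpha)_{v\in W}$ gives every value $|S|$ times and contains the zero map.
- The list $(v\alpha')_{v\in W}$ gives every value $|S|-z$ times, and the value $0$ a further $z|W|$ times.

Take the first list $y$ times and the second list $hx$ times, and remove $xz|W|/p^e$ zero maps. This number is an integer because $p^e<|W|$, and the removal is possible if $y$ is at least this number. It cancels exactly the surplus $hxz|W|$ at $0$. Every value now occurs
$$h\big(x(|S|-z)+yp^e\big)$$
times. Since $|S|-z$ is coprime to $p^e$, every large multiple of $h$ has this form with $0\le x<p^e$ and $y$ large. ∎

### B. From $\mathbb Z_4$-graphs to $\mathbb F_2$-graphs

**Lemma 5.** *Let $4T=0$, and let $X\subseteq T$ be a connection set whose elements of order $4$ form a union of cosets of $2T$. Then $\mathrm{Cay}(T,X)$ is isomorphic to an $\mathbb F_2$-graph.*

*Proof.* Write $T=\mathbb Z_4^d\times\mathbb Z_2^e$. Define a bijection $\gamma:T\to\mathbb F_2^{2d+e}$ by $\gamma(a+2b,c)=(a,b,c)$, where $a,b\in\{0,1\}^d$. If $2s=0$, then $\gamma(x+s)=\gamma(x)+\gamma(s)$. For every $s$, we have $\gamma(x+s+2T)=\gamma(x)+\gamma(s+2T)$, because carries affect only the part $b$. Hence $\gamma(x+X)=\gamma(x)+\gamma(X)$ for all $x$. ∎

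Let $E=K_{4,4,4,4}$. For any group $T'$ of order $16$ and any subgroup $T''$ of order $4$, we have $E\cong\mathrm{Cay}(T',T'\setminus T'')$.

**Lemma 6.** *Let $\Gamma=\mathrm{Cay}(G,S)$ be a $\mathbb Z_4$-graph. Then*

*(a) $\Gamma^m$ covers an $\mathbb F_2$-graph for some $m$ that is a power of $2$;*

*(b) $\Gamma\square E^b$ covers an $\mathbb F_2$-graph for some $b\ge0$;*

*(c) each of $K_2^{12}$, $K_4^4$, $\mathrm{Sh}^2$ covers $E$.*

*Proof.* Let $\pm s_1,\dots,\pm s_g$ be the elements of order $4$ in $S$.

(a) Embed $2G$ in the additive group of a large field $F$ of characteristic $2$. Write $F=2G\oplus U$ and $T=G\oplus U$. Then $2T\subseteq F\subseteq T$ and $T/F\cong G/2G$.

We claim that there is a homomorphism $\theta:G\to F$, nonzero on every element of $S$, such that the elements $(2s_j)/\theta(s_j)$ of $F$ are linearly independent over $\mathbb F_2$. Regard the values of $\theta$ on a basis of $G/2G$ as variables. Every $\theta(s)$, $s\in S$, is a nonzero linear form, and the forms $\theta(s_j)$ are pairwise nonproportional. So every nonempty sum of the fractions $(2s_j)/\theta(s_j)$ has a pole and is a nonzero rational function. The number and the degrees of these functions are bounded independently of $F$, which proves the claim for large $F$.

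Choose an $\mathbb F_2$-hyperplane $Y\subset F$ containing none of the elements $(2s_j)/\theta(s_j)$. Consider the homomorphisms
$$\varphi_y:G\to T,\qquad\varphi_y(x)=x+y\theta(x),\qquad y\in Y.$$
Since $2s_j\notin Y\theta(s_j)$, the elements $\varphi_y(\pm s_j)$ fill the coset $s_j+F$ exactly once. For an involution $s\in S$, the elements $\varphi_y(s)$ are distinct involutions in $s+F$. Different sets $\{\pm s\}$ lie in different nonzero cosets of $F$. So the sets $\varphi_y(S)$ are disjoint copies of $S$, and Lemmas 1 and 5 apply with $m=|Y|$.

(b) Put $\rho=|2G|/2$. If $|2G|\le2$, Lemma 5 applies to $\Gamma$ itself, so assume $\rho\ge2$.

We first build a system of triples in which two points lie in at most one common triple, one point $o$ has degree $\rho-1$, and all other points have degree $\rho$. Take two copies of $\mathbb Z_3^{\rho-1}$, with the axis-parallel lines as triples. Add a point $\infty$ and the triples $\{\infty,x,x'\}$, where $x,x'$ are corresponding points of the two copies. Now $\infty$ has degree $3^{\rho-1}$ and all other points have degree $\rho$. Join $c$ such systems at $\infty$, where $c\cdot3^{\rho-1}\equiv-1\pmod\rho$. Finally, split $\infty$ into one point $o$ of degree $\rho-1$ and some points of degree $\rho$.

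Fix $s=s_j$. Adjoin to the group a direct summand $\langle u_i\rangle\cong\mathbb Z_2$ for each point $i\ne o$, and put $u_o=0$. The coset $s+u_i+2G$ consists of $\rho$ pairs $\{\pm x\}$. Assign these pairs bijectively to the triples through $i$, omitting the pair $\{\pm s\}$ when $i=o$.

A triple $\{i_1,i_2,i_3\}$ thus receives pairs $\{\pm x_1\}$, $\{\pm x_2\}$, $\{\pm x_3\}$. The elements $x_1,x_2,x_3$ are independent modulo $2G$, and each has double $2s$. So $T'=\langle x_1,x_2,x_3\rangle$ has order $16$, its subgroup $T''=\langle x_1+x_2+x_3\rangle$ has order $4$, and
$$T'\setminus T''=\{\pm x_1,\pm x_2,\pm x_3\}\cup\{x_1\pm x_2,\ x_1\pm x_3,\ x_2\pm x_3\}.$$
The last six elements are involutions. Their components in the new summands are the nonzero sums $u_{i_1}+u_{i_2}$, $u_{i_1}+u_{i_3}$, $u_{i_2}+u_{i_3}$, and each such sum determines the triple. Hence the sets $T'\setminus T''$ of different triples are disjoint from each other and from $S$. Together with $\pm s$, their elements of order $4$ fill the cosets $s+u_i+2G$.

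Do this for every $j$, with new summands each time. The resulting group $T$ has $2T=2G$. It contains a disjoint union of $S$ and connection sets of copies of $E$, and this union satisfies the hypothesis of Lemma 5. Lemma 1 completes the proof of (b).

(c) The complement of a line in $\mathbb F_4^2$ consists of $12$ involutions, and also of four punctured lines. The set $\mathbb Z_4^2\setminus2\mathbb Z_4^2$ is the disjoint union of the connection set of $\mathrm{Sh}$ and its image under $(1,0)\mapsto(1,2)$, $(0,1)\mapsto(2,3)$. Apply Lemma 1. ∎

### C. Main theorems

**Theorem 1.** *Let $Z\le\mathbb F_p^\times$, and let $\Gamma_1,\dots,\Gamma_r$ be $Z$-uniform $\mathbb F_p$-graphs of degrees $d_1,\dots,d_r$. There is $n_0$ such that, for all $n_1,\dots,n_r\ge n_0$, the graph $\Gamma_1^{n_1}\square\cdots\square\Gamma_r^{n_r}$ has a $1$-perfect code if and only if $1+\sum_in_id_i$ is a power of $p$. The code can be chosen linear.*

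*Proof.* The size $1+\sum n_id_i$ of a ball must divide the number of vertices, so the condition is necessary.

Let $\Gamma_i=\mathrm{Cay}(V_i,S_i)$, and fix a field $W$ of order $p^w\ge\max_i|V_i|$. Choose $a$ so that $p^a-1$ is large and divisible by the part of every $d_i$ that is coprime to $p$. By Lemmas 4 and 3, there is a field $F$, of order $Q=p^f$, such that for every $i$ the set
$$X=F^\times\times W$$
can be partitioned into $m_i=|X|/d_i$ copies of $S_i$. The same is then true of every copy of $X$. Note that $m_i$ divides $(Q-1)p^w$.

Call a nonnegative integer vector $\bar n$ *admissible with exponent $k$* if $1+\sum n_id_i=p^k$ and $k\ge w$. Its *class* is
$$(k\bmod f,\ n_1\bmod m_1,\ \dots,\ n_r\bmod m_r).$$
We need two claims.

(i) *If $k\ge k'\ge f+w$ and $k\equiv k'\pmod f$, then $\mathbb F_p^k\setminus\mathbb F_p^{k'}$ can be partitioned into copies of $X$.*

By induction, it suffices to treat $k=k'+f$, where we argue as in the classical construction of partial spreads [22]. Identify the set with $F^\times\times W\times U$, where $U$ is a field of order $p^{k'-w}\ge Q$. Let $\iota:F\to U$ be linear and injective. The images of $X$ under the maps $(x,v)\mapsto(x,v,y\iota(x))$, $y\in U$, form the required partition.

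(ii) *The class of every admissible vector $\bar n$ contains a vector $\bar n'$, with exponent $k'\ge f+w$, such that $\mathbb F_p^{k'}\setminus\{0\}$ has a partition of type $\bar n'$.*

Let $k$ be the exponent of $\bar n$. Apply Lemma 3, with the zero space in place of $W$, to the list containing each $S_i$ exactly $n_i$ times. Its hypothesis holds with $D=\sum n_id_i=p^k-1$. Taking a large $\nu\equiv1\pmod{f(Q-1)}$, we obtain a partition of $\mathbb F_p^{k\nu}\setminus\{0\}$ of type $u\bar n$, where
$$u=1+p^k+p^{2k}+\dots+p^{(\nu-1)k}.$$
We have $k\nu\equiv k\pmod f$ and $u\equiv1\pmod{p^w}$. Modulo $Q-1$, the terms of $u$ repeat with period $f$, and the number of terms after the first is a multiple of $f(Q-1)$. So $u\equiv1\pmod{Q-1}$. Hence $u\equiv1\pmod{m_i}$ for all $i$, and $\bar n'=u\bar n$ proves (ii).

There are finitely many classes. In each nonempty class, fix one vector as in (ii). Let $n_0$ exceed $p^w$ and all coordinates of these vectors.

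Now suppose that all $n_i\ge n_0$ and $1+\sum n_id_i=p^k$. Let $\bar n'$, with exponent $k'$, be the fixed vector in the class of $\bar n$. Then $k\ge k'$, and the numbers $c_i=(n_i-n_i')/m_i$ are nonnegative integers. By (i), the set $\mathbb F_p^k\setminus\mathbb F_p^{k'}$ splits into
$$\frac{p^k-p^{k'}}{|X|}=\sum_i\frac{(n_i-n_i')d_i}{|X|}=\sum_ic_i$$
copies of $X$. For each $i$, partition $c_i$ of them into copies of $S_i$. Together with the partition in (ii), this gives a partition of $\mathbb F_p^k\setminus\{0\}$ of type $\bar n$. Lemma 1 yields a linear $1$-perfect code. ∎

**Corollary 1.** *Let $\Gamma$ be a distance-regular $\mathbb F_p$-graph of degree $d$. For all sufficiently large $n$, the graph $\Gamma^n$ has a $1$-perfect code if and only if $1+nd$ is a power of $p$. In particular, some power of $\Gamma$ has a $1$-perfect code if and only if $p\nmid d$.*

*Proof.* The spheres around $0$ are the basic sets of a Schur ring. By Schur's multiplier theorem [23, Theorem 23.9], multiplication by any $t\in\mathbb F_p^\times$ permutes the basic sets. So $tS$ equals the connection set $S$ or is disjoint from it, and $S$ is $Z$-uniform for $Z=\{t:tS=S\}$. Now apply Theorem 1. The equation $1+nd=p^k$ has infinitely many positive solutions if $p\nmid d$, and none otherwise. ∎

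Corollary 1 applies, for example, to the Paley graphs, the folded and halved cubes, and the bilinear, alternating and Hermitian forms graphs.

**Theorem 2.** *Let $\Gamma_1,\dots,\Gamma_r$ be $\mathbb Z_4$-graphs of degrees $d_1,\dots,d_r$, where $\Gamma_1$ is $K_2$, $K_4$, or $\mathrm{Sh}$. There is $n_0$ such that, for all $n_1,\dots,n_r\ge n_0$, the graph $\Gamma_1^{n_1}\square\cdots\square\Gamma_r^{n_r}$ has a $1$-perfect code if and only if $1+\sum_in_id_i$ is a power of $2$.*

*Proof.* Necessity is as before. By Lemma 6(c), $\Gamma_1^\beta$ covers $E$ for some even $\beta$. By Lemma 6(a) and (b), there are $\mathbb F_2$-graphs $\Delta_i$ and $\Delta_i'$ covered by $\Gamma_i^{m_i}$ and $\Gamma_i\square\Gamma_1^{\beta b_i}$, respectively, where each $m_i$ is a power of $2$. Let $M$ be the threshold of Theorem 1 for these $2r$ graphs.

For $i\ge2$, choose an integer $y_i\in[M,M+m_i)$ with $y_i\equiv n_i\pmod{m_i}$. Then choose $y_1\in[M,M+m_1)$ with
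$$y_1+\beta\sum_{i=1}^rb_iy_i\equiv n_1\pmod{m_1}.$$
This is possible because the coefficient $1+\beta b_1$ of $y_1$ is odd. If $n_0$ is large enough, the integers
$$x_1=\frac{n_1-y_1-\beta\sum_ib_iy_i}{m_1},\qquad x_i=\frac{n_i-y_i}{m_i}\quad(i\ge2)$$
are at least $M$. Our graph covers the product of all $\Delta_i^{x_i}\square(\Delta_i')^{y_i}$. That product has the same degree, so it has a $1$-perfect code by Theorem 1. The preimage of this code is the required code. ∎

**Corollary 2.** *For any $\mathbb Z_4$-graphs $\Gamma_1,\dots,\Gamma_r$ of degrees $d_1,\dots,d_r$, there is $l_0$ such that, for all $l\ge l_0$ and all $n_i\ge0$, the graph $K_2^l\square\Gamma_1^{n_1}\square\cdots\square\Gamma_r^{n_r}$ has a $1$-perfect code if and only if $1+l+\sum_in_id_i$ is a power of $2$.*

*Proof.* The connection set of $\Gamma_i$ splits into involutions and pairs $\{\pm s\}$ of elements of order $4$. Since $\mathrm{Cay}(\mathbb Z_4,\{\pm1\})\cong K_2^2$, Lemma 1 shows that $K_2^{d_i}$ covers $\Gamma_i$. Let $n_0$ be the threshold of Theorem 2 for $K_2,\Gamma_1,\dots,\Gamma_r$. Replace $n_0d_i$ of the factors $K_2$ by $\Gamma_i^{n_0}$ for each $i$, and apply that theorem. ∎

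We now drop uniformity. Let $\Gamma=\mathrm{Cay}(V,S)$ be any $\mathbb F_p$-graph. Choose $s_1,\dots,s_g\in S$, one from each $1$-dimensional subspace that meets $S$, and put
$$A_j=\{t\in\mathbb F_p^\times:ts_j\in S\}.$$
A *tiling* is a family of pairs $(t,j)$ such that the sets $tA_j$ partition $\mathbb F_p^\times$.

**Theorem 3.** *For every $\mathbb F_p$-graph $\Gamma$, the following are equivalent:*

*(a) $\Gamma^n$ has a $1$-perfect code for some $n\ge1$;*

*(b) $\Gamma^n$ has a linear $1$-perfect code for infinitely many $n$;*

*(c) there is a list of $\ell$ tilings, with $p\nmid\ell$ and repetitions allowed, in which all indices $j=1,\dots,g$ occur the same total number of times.*

*Proof.* Clearly (b) implies (a).

Assume (a). Let $C\subseteq V^n$ be a $1$-perfect code and $B$ the ball around $0$. We use the standard dilation argument for factorizations; see [24]. Every vector is uniquely a sum of an element of $C$ and an element of $B$. Equivalently, $|C||B|=|V|^n$ and, for every nontrivial character $\chi$, one of the sums $\chi(C)$, $\chi(B)$ vanishes. For $\lambda\in\mathbb F_p^\times$, the sum $\chi(\lambda B)$ is a Galois conjugate of $\chi(B)$. Hence every vector is also uniquely a sum of an element of $C$ and an element of $\lambda B$.

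Let $s_j^{(i)}$ be the word with $s_j$ in position $i$ and zeros elsewhere. For $y\in V^n$, put
$$R(y)=\{(i,j,t):t\in\mathbb F_p^\times,\ y-ts_j^{(i)}\in C\}.$$
If $y\in C$, the uniqueness just proved gives $R(y)=\emptyset$. If $y\notin C$, then for every $\lambda$ exactly one triple of $R(y)$ has $t\in\lambda A_j$, that is, $\lambda^{-1}\in t^{-1}A_j$. So the pairs $(t^{-1},j)$, for $(i,j,t)\in R(y)$, form a tiling.

List these tilings for the $|B|-1$ vectors $y\in B\setminus C$. Their number is coprime to $p$, because $|B|>1$ is a power of $p$. The ball around $-ts_j^{(i)}$ contains exactly one codeword, so each triple $(i,j,t)$ lies in $R(y)$ for exactly one $y\in B$. Thus every $j$ occurs $n(p-1)$ times, which proves (c).

Assume (c). After repeating the list, we may suppose that $\ell(p-1)=p^a-1$ for some $a$. Let each index occur $c$ times, and take $F$ and $H$ as in (2), with $\nu$ large. The subgroup $\mathbb F_p^\times$ has $\ell$ cosets in $F^\times/H$. Translating one tiling of the list to each coset, we obtain a partition
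$$F^\times/H=\bigsqcup_{b=1}^c\bigsqcup_{j=1}^gC_{bj}A_j,\qquad C_{bj}\in F^\times/H.$$
By Lemma 2, there are linear maps $\varphi_b:V\to F$ with $\varphi_b(s_j)\in C_{bj}$ for all $j$. The sets $\eta\varphi_b(S)$, for $\eta\in H$ and $1\le b\le c$, are copies of $S$ that partition $F^\times$. By Lemma 1, $\Gamma^{cu}$ has a linear $1$-perfect code. Letting $\nu$ grow gives (b). ∎

There are finitely many tilings, so (c) is a finite integer programming problem and can be decided. It is stronger than the ball-packing condition. For example, let $\Gamma=\mathrm{Cay}(\mathbb F_{13},\{\pm1,\pm3\})$. The equation $1+4n=13^k$ is solvable for every $k$. However, $3$ has order $3$ in $\mathbb F_{13}^\times/\{\pm1\}$, so this group cannot be split into pairs $\{t,3t\}$. Hence no power of $\Gamma$ has a $1$-perfect code.

## IV. Concluding remarks

**Remark 1** (additive codes). The codes of Theorem 2 cannot in general be chosen additive. Suppose that a subgroup is a $1$-perfect code, and let $T$ be the quotient group. The connection set maps bijectively onto $T\setminus\{0\}$, and an element $s$ of order $4$ cannot map to an involution, since $s$ and $-s$ would collide. So if $S_i$ contains $e_i$ involutions, then $1+\sum n_ie_i$ is the order of $\{x\in T:2x=0\}$ and must also be a power of $2$. For Doob graphs, restrictions of this kind appear in [9].

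**Remark 2** (small multiplicities). It is not enough to assume that the total number of factors is large. Consider $K_2\square K_4^n$ with $3n+2=2^k\ge8$. Suppose it has a $1$-perfect code, let $f_0,f_1$ be the indicator functions of the code on the two copies of $K_4^n$, and let $A$ be the adjacency matrix of $K_4^n$. Then $A(f_0-f_1)=0$. All eigenvalues $3n-4j$ of $A$ are congruent to $2$ modulo $4$, so $f_0=f_1$, and the code has adjacent codewords, a contradiction.

Our thresholds are effective but large. In particular, for Doob graphs with few factors of one of the two kinds, the theorem of [1] is not a consequence of Theorem 2.

**Remark 3** (alphabets of non-prime-power size). Lemma 3 uses homomorphisms to a field that vanish on no element of the connection set. If $q$ is not a prime power and $|G|=q$, then $K_q=\mathrm{Cay}(G,G\setminus\{0\})$ has no such homomorphism. So the existence of $1$-perfect codes in $H(n,q)$ for these $q$ remains open. The same obstacle arises for groups of exponent $4$ when $S$ meets $2G$, and that case may be a more accessible test problem.

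## References

[1] D. S. Krotov, "The existence of perfect codes in Doob graphs," *IEEE Trans. Inf. Theory* 66 (2020), 1423–1427.

[2] N. Biggs, "Perfect codes in graphs," *J. Combin. Theory Ser. B* 15 (1973), 289–296.

[3] A. Tietäväinen, "On the nonexistence of perfect codes over finite fields," *SIAM J. Appl. Math.* 24 (1973), 88–96.

[4] V. A. Zinoviev and V. K. Leontiev, "The nonexistence of perfect codes over Galois fields," *Probl. Control Inf. Theory* 2 (1973).

[5] M. A. Bennett, "Perfect 2-codes over arbitrary alphabets," arXiv:2607.27555.

[6] T. Etzion, X. Zhang, and W. Zhong, "There are no nontrivial perfect codes in the Johnson scheme," arXiv:2609.23128.

[7] L. Chihara, "On the zeros of the Askey–Wilson polynomials, with applications to coding theory," *SIAM J. Math. Anal.* 18 (1987), 191–207.

[8] J. H. Koolen and A. Munemasa, "Tight 2-designs and perfect 1-codes in Doob graphs," *J. Statist. Plann. Inference* 86 (2000), 505–513.

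[9] D. S. Krotov, "Perfect codes in Doob graphs," *Des. Codes Cryptogr.* 80 (2016), 91–102.

[10] M. Shi, D. Huang, and D. S. Krotov, "Additive perfect codes in Doob graphs," *Des. Codes Cryptogr.* 87 (2019), 1857–1869.

[11] J. Kratochvíl, "Perfect codes over graphs," *J. Combin. Theory Ser. B* 40 (1986), 224–228.

[12] J. Kratochvíl, "1-perfect codes over self-complementary graphs," *Comment. Math. Univ. Carolin.* 26 (1985), 589–595.

[13] M. Mollard, "On perfect codes in Cartesian products of graphs," *European J. Combin.* 32 (2011), 398–403.

[14] M. Herzog and J. Schönheim, "Linear and nonlinear single-error-correcting perfect mixed codes," *Inform. Control* 18 (1971), 364–368.

[15] B. AlBdaiwi, P. Horak, and L. Milazzo, "Enumerating and decoding perfect linear Lee codes," *Des. Codes Cryptogr.* 52 (2009), 155–162.

[16] P. J. Cameron, R. S. Yap, and S. Zhou, "Perfect codes in Cayley graphs of abelian groups," arXiv:2507.11871.

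[17] R. M. Wilson, "Cyclotomy and difference families in elementary abelian groups," *J. Number Theory* 4 (1972), 17–47.

[18] R. M. Wilson, "An existence theory for pairwise balanced designs, III," *J. Combin. Theory Ser. A* 18 (1975), 71–79.

[19] H. Wei and M. Schwartz, "Perfect codes correcting a single burst of limited-magnitude errors," *IEEE Trans. Inf. Theory* 69 (2023), 951–962.

[20] Z. Yuan, T. Chen, R. Feng, and G. Ge, "New results on limited magnitude error correcting codes," arXiv:2607.05026.

[21] R. Lidl and H. Niederreiter, *Finite Fields*, 2nd ed., Cambridge University Press, 1997.

[22] A. Beutelspacher, "Partial spreads in finite projective spaces and partial designs," *Math. Z.* 145 (1975), 211–229.

[23] H. Wielandt, *Finite Permutation Groups*, Academic Press, 1964.

[24] S. Szabó and A. D. Sands, *Factoring Groups into Subsets*, CRC Press, 2009.
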